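\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsfonts, amsmath, amssymb}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\diag}{diag}

\let\epsilon\varepsilon
\let\le\leqslant
\let\ge\geqslant
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ot}{\widetilde O_{p/q}}

\title{A Short Proof of the Index Bounds for Bipolar Surfaces to Otsuki Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
The bipolar surfaces to Otsuki tori are minimal tori $\Ot$ in $\Sph^4$,
labelled by the rationals $p/q\in(1/2,\sqrt2/2)$. Morozov proved two-sided
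bounds for their Morse index and nullity when $p/q$ is near $\sqrt2/2$. We
derive his theorem from one sum-of-squares identity and a comparison with
constant coefficients. In a separate last section we use the same identity to
extend the bounds to all $p/q$ and to prove his conjecture on the equality case.
\end{abstract}

\section{Introduction}

This paper deals with the second variation of area of the \emph{bipolar
surfaces to Otsuki tori}. The Otsuki tori $O_{p/q}$ are circle-invariant minimal
tori in $\Sph^3$, one for each reduced fraction $p/q\in(1/2,\sqrt2/2)$;
see~\cite{otsuki,penskoi}. Lawson's bipolar construction~\cite{lawson} turns
$O_{p/q}$ into a minimal torus $\Ot$ in $\Sph^4$.

Both families carry extremal metrics for Laplace eigenvalues.
Penskoi~\cite{penskoi} and Karpukhin~\cite{karpukhin} found out for which
eigenvalues, using separation of variables and Sturm oscillation theory. The
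Morse index of $O_{p/q}$ was determined by Morozov and
Penskoi~\cite{morozovpenskoi}. The torus $\Ot$ has codimension two, so its Jacobi
equation separates into coupled systems and the problem is harder.
Morozov~\cite[Theorem~1.1]{morozov} obtained the following result, and our
purpose is to give a simpler proof of it.

\begin{theorem}[Morozov]\label{th:main}
There is $\epsilon>0$ such that every $\Ot$ with
$\frac{\sqrt2}2-\frac pq<\epsilon$ satisfies
\begin{align*}
6q+8p-3&\le\Ind\Ot\le 10q+4p-5&&\text{for odd $q$,}\\
3q+4p-3&\le\Ind\Ot\le 5q+2p-5&&\text{for even $q$,}\\
9&\le\Nul\Ot\le 13.
\end{align*}
\end{theorem}

The proof in~\cite{morozov}, the only one we know of, splits the second
variation into Fourier modes $l=0,1,2,\dots$ along the circle action. The mode
$l=0$ is treated there by oscillation theory and a rearrangement inequality.
The modes $l=1,2$ need a further splitting into $2q$ quasiperiodic problems,
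Edwards' index theorem, the computation of boundary forms on the limiting
Clifford torus, and a perturbation argument for the roots of their determinants.

We keep from~\cite{morozov} the normal frame, the Fourier modes and the idea of
looking at the Clifford limit. The steps just listed are replaced by two
observations. First, for $l\ge2$ the second variation is an explicit sum of
squares. Together with a count of solutions of ODEs, this bounds the nullity for
every $p/q$. Second, no exact eigenvalue count is needed for the index. Since
$\sqrt2/2$ is irrational, $q\to\infty$ as $p/q\to\sqrt2/2$. The leading term of
the index is found by replacing the coefficients with constants, and it lies
strictly between the leading terms of the two bounds.

With some additional work the same identity gives more. The second statement
below is~\cite[Conjecture~1]{morozov}.

\begin{theorem}\label{th:all}
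The inequalities of Theorem~\ref{th:main} hold for all $p/q\in(1/2,\sqrt2/2)$.
Moreover, there is $r_0\in(2/3,\sqrt2/2)$ such that the lower bounds are
equalities whenever $p/q<r_0$.
\end{theorem}

Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{th:main} is
proved in full in section~\ref{sec:proof}. Section~\ref{sec:all} is a complement
devoted to Theorem~\ref{th:all} and is not needed for Theorem~\ref{th:main}. No
result of~\cite{morozov} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

The \emph{index} of a quadratic form is the largest dimension of a subspace on
which it is negative definite, and its \emph{nullity} is the dimension of its
kernel. For a closed minimal surface $\Sigma$ in $\Sph^4\subset\R^5$, the
numbers $\Ind\Sigma$ and $\Nul\Sigma$ are the index and the nullity of the second
variation of area~\cite{simons}
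\begin{equation}\label{eq:Q}
Q[X]=\int_\Sigma\bigl(|(dX)^\bot|^2-|(dX)^\top|^2-2|X|^2\bigr)\,dA.
\end{equation}
Here the normal field $X$ is viewed as an $\R^5$-valued function, and $\top$,
$\bot$ are the projections to the tangent and normal bundles of $\Sigma$. The
normal component of a Killing field of $\Sph^4$ lies in the kernel of
$Q$~\cite[Lemma~5.1.7]{simons}.

\subsection{Bipolar surfaces to Otsuki tori}

We write Karpukhin's parametrization in conformal coordinates. Fix $a\in(0,1)$
and let $x(s)$ solve
$$
x''=-2x(1-x^2),\qquad x(0)=0,\quad x'(0)=\sqrt{1-a^2}.
$$
Then $(x')^2=(1-x^2)^2-a^2$. The function $x$ is odd, oscillates between
$\pm\sqrt{1-a}$, and satisfies $x(s+T)=-x(s)$, where $T$ is its first positive
zero. Put
$$
\rho=1-x^2\in[a,1],\qquad c=\sqrt\rho,\qquad y=\frac{x'}\rho,\qquad
z=\frac a\rho,\qquad \theta(s)=\int_0^s z.
$$
All our computations rely on the resulting relations
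\begin{equation}\label{eq:rules}
y^2+z^2=1,\qquad x'=\rho y,\qquad y'=-2xz^2,\qquad z'=2xyz,\qquad c'=-xyc.
\end{equation}
Define
$$
u(\alpha,s)=(ce^{i\alpha}\sin\theta,\ ce^{i\alpha}\cos\theta,\ x)
\in\Sph^4\subset\mathbb C^2\oplus\R.
$$
Up to a shift of the parameter and a rotation, this is the map used
in~\cite{karpukhin,morozov}. In the notation of those papers $a=\cos^2b$,
$x=\sin\varphi$ and $dt=2\pi\rho\,ds$.

\begin{proposition}[{\cite[Propositions~3--5]{karpukhin}}]\label{pr:param}
The function $\Xi(a)=\theta(T)$ is an increasing homeomorphism of $(0,1)$ onto
$(\pi/2,\pi/\sqrt2)$. If $\Xi(a)=\pi p/q$, then $u$ is a minimal immersion that
parametrizes $\Ot$. This torus is the quotient of the $(\alpha,s)$-plane by the
lattice generated by $(2\pi,0)$ and $(0,2qT)$ for odd $q$, and by $(2\pi,0)$ and
$(\pi,qT)$ for even $q$.
\end{proposition}

The last two sentences may be taken as the definition of $\Ot$. The first can
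also be seen directly, since the substitution $y=\sqrt{1-a^2}\cos\tau$ on
$[0,T/2]$ gives $d\theta=\frac12\sqrt{1+\rho}\,d\tau$, and so
\begin{equation}\label{eq:Xi}
\Xi(a)=\int_0^{\pi/2}\sqrt{1+\rho}\,d\tau,\qquad
\rho=(\cos^2\tau+a^{-2}\sin^2\tau)^{-1/2}.
\end{equation}

To treat both parities at once, put $(m,n)=(2p,2q)$ for odd $q$ and
$(m,n)=(p,q)$ for even $q$, and let $s_0=nT$. Then $n$ is even,
$\theta(s+s_0)=\theta(s)+m\pi$, and the lattice is generated by $(2\pi,0)$ and
$(m\pi,s_0)$. The index bounds to be proved become
\begin{equation}\label{eq:goal}
3n+4m-3\le\Ind\Ot\le 5n+2m-5.
\end{equation}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Second variation on $\Ot$}

Consider the vectors
$$
E=(e^{i\alpha}\sin\theta,\,e^{i\alpha}\cos\theta,\,0),\qquad
F=(e^{i\alpha}\cos\theta,\,-e^{i\alpha}\sin\theta,\,0),\qquad
H=-xE+(0,0,c).
$$
The frame $u,H,iE,F,iF$ is orthonormal and invariant under the lattice. Put
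$$
e_1=iE,\qquad e_2=yH+zF,\qquad \nu_1=-iF,\qquad \nu_2=zH-yF.
$$
By~\eqref{eq:rules}, $\partial_\alpha u=ce_1$ and $\partial_su=ce_2$. Hence the
induced metric is $\rho\,(d\alpha^2+ds^2)$, and $\nu_1,\nu_2$ is a global
orthonormal normal frame on $\Ot$.

\begin{proposition}\label{pr:Q}
For $X=f_1\nu_1+f_2\nu_2$ and $f=(f_1,f_2)$ we have
$$
Q[X]=\int_0^{s_0}\!\!\int_0^{2\pi}\Bigl(|\partial_sf|^2
+(\partial_\alpha f_1+yf_2)^2+(\partial_\alpha f_2-yf_1)^2
-2z^2(f_1^2+x^2f_2^2)-2\rho|f|^2\Bigr)\,d\alpha\,ds.
$$
\end{proposition}

\begin{proof}
From $\partial_sF=-zE=-z(cu-xH)$, $\partial_sH=-cyu-xzF$ and~\eqref{eq:rules} we
get
$$
\partial_\alpha\nu_1=ze_2-y\nu_2,\qquad \partial_s\nu_1=ze_1,\qquad
\partial_\alpha\nu_2=-xze_1+y\nu_1,\qquad \partial_s\nu_2=xze_2.
$$
It remains to substitute this into~\eqref{eq:Q}.
\end{proof}

\begin{proposition}\label{pr:killing}
We have $\Nul\Ot\ge9$.
\end{proposition}

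\begin{proof}
The map $K\mapsto(Ku)^\bot$ sends the 10-dimensional space $\mathfrak{so}(5)$ to
the kernel of $Q$. If $(Ku)^\bot=0$, then $Ku$ is a Killing field of
$\rho\,(d\alpha^2+ds^2)$. Such a field on the torus is holomorphic, so it has
constant coefficients. As $\rho$ is not constant, it is a multiple of
$\partial_\alpha$. Finally, $Ku$ determines $K$ because the image of $u$ spans
$\R^5$. Thus our map has rank at least~9.
\end{proof}

\subsection{Separation of variables}

Extend $Q$ to a Hermitian form and expand $f$ in a Fourier series in $\alpha$.
Write the $l$-th term as $e^{il\alpha}(h_1(s),-ih_2(s))$. It is invariant under
the lattice exactly when $\h=(h_1,h_2)$ satisfies
\begin{equation}\label{eq:bc}
\h(s+s_0)=(-1)^{lm}\,\h(s).
\end{equation}
By Proposition~\ref{pr:Q}, $Q/2\pi$ is the orthogonal sum over $l\in\Z$ of the
forms
$$
Q_l[\h]=\int_0^{s_0}\bigl(|\h'|^2+\langle A_l\h,\h\rangle\bigr)\,ds,\qquad
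A_l=\begin{pmatrix}
l^2-4+2x^2+3y^2&-2ly\\ -2ly&l^2-2+y^2+2x^2y^2
\end{pmatrix},
$$
taken on functions satisfying~\eqref{eq:bc}. The coefficients are real, so from
now on we take $\h$ real. Changing the sign of $h_2$ turns $Q_l$ into $Q_{-l}$.
Therefore
\begin{equation}\label{eq:sum}
\Ind\Ot=\Ind Q_0+2\sum_{l\ge1}\Ind Q_l,\qquad
\Nul\Ot=\Nul Q_0+2\sum_{l\ge1}\Nul Q_l.
\end{equation}

\subsection{Case $l\ge2$}

We complete the square, as in Legendre's classical treatment of the second
variation. Let
$$
W_l=x\begin{pmatrix}-y&l\\ l&-y\end{pmatrix}.
$$

\begin{proposition}\label{pr:squares}
For every $l$,
\begin{equation}\label{eq:squares}
Q_l[\h]=\int_0^{s_0}\Bigl(|\h'+W_l\h|^2+\frac\rho2\,(2yh_1-lh_2)^2
+\frac\rho2\,(l^2-4)(2h_1^2+h_2^2)\Bigr)\,ds.
\end{equation}
Consequently, $Q_l$ is positive definite for $l\ge3$, while $\Ind Q_2=0$ and
$\Nul Q_2\le1$.
\end{proposition}

\begin{proof}
The matrix $W_l$ is symmetric and $s_0$-periodic, so integration by parts gives
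$$
\int_0^{s_0}|\h'+W_l\h|^2\,ds=
\int_0^{s_0}\bigl(|\h'|^2+\langle(W_l^2-W_l')\h,\h\rangle\bigr)\,ds.
$$
By~\eqref{eq:rules}, $(xy)'=y^2+x^2y^2-2x^2$. Hence $W_l^2-W_l'$ has diagonal
entries $(l^2-2)x^2+y^2+2x^2y^2$ and off-diagonal entries $-ly(1+x^2)$, and
$$
A_l-(W_l^2-W_l')=\rho\begin{pmatrix}l^2-4+2y^2&-ly\\ -ly&l^2-2\end{pmatrix}.
$$
This proves~\eqref{eq:squares}, and with it $Q_l>0$ for $l\ge3$ and $Q_2\ge0$. If
$Q_2[\h]=0$, then $\h'=-W_2\h$ and $h_2=yh_1$, so $\h$ is determined by the number
$h_1(0)$.
\end{proof}

\subsection{Cases $l=0$ and $l=1$}

\begin{proposition}\label{pr:nul}
We have $\Nul Q_0\le3$ and $\Nul Q_1\le4$.
\end{proposition}

\begin{proof}
The kernel of $Q_l$ lies in the 4-dimensional space of solutions of
$\h''=A_l\h$. So it is enough to find one unbounded solution for $l=0$, when the
system decouples. For $\h=(0,k/c)$ the integrand in~\eqref{eq:squares} is
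$(k')^2/\rho-2k^2$, so the second equation of the system reads
\begin{equation}\label{eq:k}
-(k'/\rho)'-2k=0.
\end{equation}
Put $G(s)=\int_0^sx^2$ and $k=2x-x^3+x'G$. Then $k'/\rho=2(x'-xG)$, whose
derivative is $-2k$. This solution is unbounded, since
$|k(jT)|=j\sqrt{1-a^2}\,G(T)$ for $j=1,2,\dots$
\end{proof}

\begin{proposition}\label{pr:ind}
As $p/q\to\sqrt2/2$, we have $m\to\infty$ and
$$
\frac{\Ind Q_l}m\to\sqrt{4-l^2}+\sqrt{2-l^2},\qquad l=0,1.
$$
\end{proposition}

\begin{proof}
We have $m\to\infty$ because $\sqrt2/2$ is irrational, and $a\to1$ by
Proposition~\ref{pr:param}. Since $a\le\theta'\le1$ and $\theta(s_0)=m\pi$, it
follows that $s_0/(m\pi)\to1$. Since $x^2\le1-a$ and $y^2\le1-a^2$, it also
follows that
$$
\delta:=\max_s\|A_l(s)-\diag(l^2-4,\,l^2-2)\|\to0.
$$
The index is monotone in the form. So $\Ind Q_l$ lies between the indices of the
two forms obtained by replacing $A_l$ with the constant matrices
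$\diag(l^2-4,\,l^2-2)\pm\delta I$.

Each of these is a sum of two scalar forms
$\int_0^{s_0}((h')^2-\mu h^2)\,ds$, with $\mu=4-l^2\mp\delta$ and
$\mu=2-l^2\mp\delta$, and we may assume $\mu>0$. The eigenvalues of such a form
under the condition~\eqref{eq:bc} are $(\pi j/s_0)^2-\mu$, where $j\in\Z$ and
$j\equiv lm\pmod2$. Hence its index differs from $s_0\sqrt\mu/\pi$ by at most~1.
Dividing by $m$ and passing to the limit gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:sum} and Propositions~\ref{pr:killing}--\ref{pr:nul}, for every
$p/q$,
$$
9\le\Nul\Ot\le3+2\cdot4+2\cdot1=13.
$$
Now let $p/q\to\sqrt2/2$. By~\eqref{eq:sum} and Propositions~\ref{pr:squares}
and~\ref{pr:ind},
$$
\frac{\Ind\Ot}m\to(2+\sqrt2)+2(\sqrt3+1)=8.87\ldots
$$
On the other hand, $n/m\to\sqrt2$ and $m\to\infty$, so
$$
\frac{3n+4m-3}m\to3\sqrt2+4=8.24\ldots,\qquad
\frac{5n+2m-5}m\to5\sqrt2+2=9.07\ldots
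$$
Thus~\eqref{eq:goal} holds for all $p/q$ sufficiently close to $\sqrt2/2$.
\end{proof}

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

The nullity bounds and the case $l\ge2$ are already settled for all $p/q$. To
remove the restriction on $p/q$, we replace Proposition~\ref{pr:ind} by an exact
count.

\subsection{Scalar problems and the case $l=0$}

We need two standard facts. The second is a version of the oscillation argument
of~\cite{penskoi,karpukhin,morozov}.

\begin{proposition}\label{pr:scalar}
Let $Rf=-(Pf')'+Vf$, where $P>0$ and $V$ are smooth, even and $T$-periodic. Let
$\Ind R$ and $\Nul R$ refer to the condition $f(s+s_0)=(-1)^df(s)$.

(i) Suppose that $R(re^{i\chi})=0$, where $r>0$ is $T$-periodic and
$\chi(s+T)=\chi(s)+\Theta$ with $\Theta>0$. Then $\Ind R$ and $\Nul R$ are the
numbers of integers $j\equiv d\pmod2$ with $|j|<n\Theta/\pi$ and with
$|j|=n\Theta/\pi$, respectively.

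(ii) Let $f_1,f_2$ be smooth $T$-antiperiodic functions, one even and one odd,
such that $f_1,f_2>0$ and $Rf_1<0\le Rf_2$ on $(0,T/2)$. Then $\Ind R=n$. If
$Rf_2>0$ on $(0,T/2)$, then also $\Nul R=0$.
\end{proposition}

\begin{proof}
(i) The Wronskian $Pr^2\chi'$ is a positive constant. The substitution
$f=r\,g(\chi)$ turns the form of $R$ into this constant times
$\int_0^{n\Theta}(g_\chi^2-g^2)\,d\chi$.

(ii) The lowest even and the lowest odd $T$-antiperiodic eigenfunctions are the
ground states of the two mixed Dirichlet--Neumann problems on $[0,T/2]$. So they
can be taken positive on $(0,T/2)$, and each has $n$ zeros on $[0,s_0)$. Pairing
each with the function $Rf_i$ of the same parity shows that their eigenvalues
satisfy $\mu_1<0\le\mu_2$, and $\mu_2>0$ if $Rf_2>0$. By the oscillation
theorem~\cite[Chapter~8, Theorem~3.1]{cl}, the periodic eigenvalues $\lambda_j$
and the antiperiodic eigenvalues $\tilde\lambda_j$ on $[0,s_0]$ are ordered as
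$$
\lambda_0<\tilde\lambda_1\le\tilde\lambda_2<\lambda_1\le\lambda_2<
\tilde\lambda_3\le\tilde\lambda_4<\dots,
$$
and the periodic eigenfunctions with $2j>0$ zeros are those of $\lambda_{2j-1}$
and $\lambda_{2j}$. Hence
$\tilde\lambda_n<\lambda_{n-1}=\mu_1<\mu_2=\lambda_n<\tilde\lambda_{n+1}$, which
gives the claim.
\end{proof}

By~\eqref{eq:rules}, for every $j$ we have
\begin{equation}\label{eq:exp}
(ce^{ij\theta})''=(2x^2-y^2-j^2z^2)\,ce^{ij\theta}.
\end{equation}
For $j=2$ this is the first equation of the system $\h''=A_0\h$. By (i) with
$\Theta=2\pi m/n$, it contributes $2m-1$ to the index. The operator
in~\eqref{eq:k} sends $x$ to $-2xy^2$ and $x'$ to $0$, so by (ii) the second
equation contributes $n$. We recover the count of~\cite{morozov},
\begin{equation}\label{eq:l0}
\Ind Q_0=n+2m-1.
\end{equation}

\subsection{Case $l=1$}

Consider the following scalar operators, both with $d=m$:
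$$
R_1\psi=-\psi''+(1-2\rho)\psi,\qquad
R_2v=U'-xyU+(1-2\rho)v,\quad\text{where } U=-\frac{v'+xyv}{3z^2}.
$$
They are of the type considered in Proposition~\ref{pr:scalar}. We reduce $Q_1$
to them by the commutation method (see~\cite{deift}).

\begin{proposition}\label{pr:split}
We have $\Ind Q_1=m-1+\Ind R_2$ and $\Nul Q_1=2+\Nul R_2$.
\end{proposition}

\begin{proof}
In terms of $L^2$-norms, \eqref{eq:squares} with $l=1$ says that
$$
Q_1[N^{-1}\g]=\|D\g\|^2-\|\g\|^2,\qquad
N=c\begin{pmatrix}\sqrt3z&0\\ y&1\end{pmatrix},\quad D=(\partial_s+W_1)N^{-1}.
$$
The operators $D^*D$ and $DD^*$ have the same nonzero eigenvalues, with
multiplicities. Their kernels also have equal dimensions, since the monodromy
matrices of $\h'=-W_1\h$ and $\g'=W_1\g$ are inverse transposes of each other. So
$Q_1$ has the same index and nullity as the form $\|D^*\g\|^2-\|\g\|^2$. Write
$\g=c\,(v+y\psi,\ \psi)$. Then~\eqref{eq:rules} gives
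\begin{gather*}
-D^*\g=\Bigl(\frac{v'+xyv-3xz^2\psi}{\sqrt3z},\ \ \psi'-xy\psi-xv\Bigr),\\
|D^*\g|^2-|\g|^2=(\psi')^2+(1-2\rho)\psi^2+\frac{(v'+xyv)^2}{3z^2}+(1-2\rho)v^2
-(2xv\psi+xy\psi^2)'.
\end{gather*}
After integration this is the sum of the forms of $R_1$ and $R_2$. Finally,
$R_1(ce^{i\theta})=0$ by~\eqref{eq:exp}, so $\Ind R_1=m-1$ and $\Nul R_1=2$ by
Proposition~\ref{pr:scalar}(i).
\end{proof}

\begin{proposition}\label{pr:R2}
We have $n\le\Ind R_2\le2n-m-1$. If $a<\sqrt3/2$, then $\Ind R_2=n$ and
$\Nul R_2=0$.
\end{proposition}

\begin{proof}
For $v=cy$ and $v=x(2+1/\rho)$ we have $U=\frac23cx$ and $U=-x'/a^2$,
respectively. Hence
$$
R_2(cy)=-\tfrac13cy,\qquad R_2\bigl(x(2+1/\rho)\bigr)=(3a^{-2}-4)\rho x.
$$
As $m<n$, Proposition~\ref{pr:scalar}(ii) settles the case $a\le\sqrt3/2$.

Let $a>\sqrt3/2$. We solve $R_2v=0$ by means of products of solutions, as in
Hermite's method for the Lam\'e equation. Put
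$$
\Lambda=4\rho^2-3>0,\qquad B=-3xy(1+2\rho),\qquad C=3z^2-9\rho y^2,\qquad
w=\sqrt{3(4a^2-3)}.
$$
From~\eqref{eq:rules} and $a=\rho z$ one finds
$$
\Lambda'=2xy\Lambda+2(2\rho-1)B,\qquad B'=(2\rho-1)C-3z^2\Lambda,\qquad
B^2+w^2=\Lambda C.
$$
These identities show that
$$
U=\sqrt\Lambda\,e^{i\chi},\qquad v=\frac{B+iw}{\sqrt\Lambda}\,e^{i\chi},\qquad
\text{where }\chi'=\frac{w(2\rho-1)}\Lambda,
$$
satisfy $U'=xyU+(2\rho-1)v$ and $v'=-3z^2U-xyv$, that is, $R_2v=0$. The function
$B+iw$ is $T$-periodic and stays in the upper half-plane. So
Proposition~\ref{pr:scalar}(i) applies with $\Theta=\int_0^T\chi'$. The
substitution $t=\rho^2$ gives
\begin{equation}\label{eq:Theta}
\Theta=\int_{a^2}^1\gamma(\sqrt t)\,
\frac{\sqrt{4a^2-3}\;dt}{(4t-3)\sqrt{(1-t)(t-a^2)}},\qquad
\gamma(\rho)=\Bigl(1-\frac1{2\rho}\Bigr)\sqrt{3(1+\rho)}.
\end{equation}
Without the factor $\gamma$ this integral equals $\pi$. On $[\sqrt3/2,1]$ the
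function $\gamma$ increases from $1$ to $\sqrt{3/2}$, and
$\sqrt{3/2}<2-\sqrt2/2<2-m/n$. Hence $n<n\Theta/\pi<2n-m$. The number of integers
$j\equiv m\pmod2$ with $|j|<n\Theta/\pi$ therefore lies between $n$ and $2n-m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
By~\eqref{eq:sum},~\eqref{eq:l0} and Propositions~\ref{pr:squares}
and~\ref{pr:split},
$$
\Ind\Ot=n+4m-3+2\Ind R_2,
$$
so~\eqref{eq:goal} follows from Proposition~\ref{pr:R2}. Put
$r_0=\Xi(\sqrt3/2)/\pi<\sqrt2/2$. Using $\rho\ge\sqrt3/2$ in~\eqref{eq:Xi}, we get
$r_0\ge(1+\sqrt3)/4>2/3$. If $p/q<r_0$, then $a<\sqrt3/2$, so $\Ind R_2=n$ and
$\Nul Q_1=2$. In this case $\Ind\Ot=3n+4m-3$ and
$9\le\Nul\Ot\le3+2\cdot2+2\cdot1=9$.
\end{proof}

\begin{remark}[Discussion]
For $p/q=2/3$ we obtain index $31$ and nullity $9$, the values found numerically
in~\cite{morozov}. The proof also determines the index for $p/q>r_0$: with
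$\Theta$ given by~\eqref{eq:Theta},
$$
\Ind\Ot=n+4m-3+2\,\#\{j\in m+2\Z:\ |j|<n\Theta/\pi\}.
$$
\end{remark}

\end{document}
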